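\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}

\begin{document}
\title{Existence of quiver-graded Richardson orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quiver-graded Richardson orbit is a dense orbit of a parabolic group on the representations of a quiver which lower a given flag. Eir\'iksson and Sauter constructed such orbits for flags of radical or socle type, provided that the image of the collapsing map has a dense orbit. We give a necessary and sufficient numerical condition for their existence, valid for every finite quiver and every flag. We also determine, for each $s$, the quivers for which all flags of length $s$ have a Richardson orbit. With three exceptions, a connected quiver with this property has only finitely many orbits for each such flag.
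\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. By a theorem of Richardson \cite{Ri}, a parabolic subgroup of $\mathrm{GL}_n$ has a dense orbit on the nilradical of its Lie algebra. Eir\'iksson and Sauter \cite{ES} replaced the nilpotent matrix by a representation of a finite quiver $Q$. Fix a $Q_0$-graded vector space $V$ and a graded flag $0=F^0\subset F^1\subset\dots\subset F^s=V$, with dimension filtration $\dd=(\dd^{(1)},\dots,\dd^{(s)})$. Let $P\subset\prod_i\mathrm{GL}(V_i)$ be its stabiliser. Let $R$ be the space of representations of $Q$ on $V$ in which every arrow maps $F^t$ into $F^{t-1}$ for all $t$. A \emph{Richardson orbit} for $(Q,\dd)$ is a dense $P$-orbit in $R$.

Let $J\subset kQ$ be the arrow ideal. The main theorem of \cite{ES} has two hypotheses: $\dd$ comes from the radical or socle series of a $kQ/J^s$-module, and the image of the collapsing map $\prod_i\mathrm{GL}(V_i)\times^PR\to\mathrm{Rep}(Q,V)$ has a dense orbit. Then this map is a desingularisation and a Richardson orbit exists. For arbitrary $\dd$, the cases $s=2$ and $Q=A_2$ are treated in \cite{ES}. The one-loop quiver is Richardson's case; see also \cite{BHRR}, and \cite{HR} for the finiteness of the number of orbits. The cycle of length two belongs to the theory of symmetric pairs, where density is known to fail in general, cf.\ \cite{BZ}.

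In Section \ref{sec:crit} we decide existence with no hypothesis on $Q$ or $\dd$. We attach to $\dd$ a finite set of \emph{balanced arrays} $w$. Each has a dimension vector $\ee(w)\le\dd$ and an integer $\nu(w)$, given by the closed formula \eqref{eq:nu}. The Euler form $\langle-,-\rangle$ is written out in \eqref{eq:euler}.

\begin{theorem}\label{A}
Let $Q$ be any finite quiver and $\dd$ any dimension filtration. There is a Richardson orbit for $(Q,\dd)$ if and only if $\nu(w)=0$ for every balanced array $w$ with $\ee(w)\ne\dd$ and $\langle\dd,\dd-\ee(w)\rangle\le0$.
\end{theorem}

The proof combines a stability criterion for rigidity, coming from work of Fei, Asai and Iyama \cite{Fe,AI,As}, with intersection theory on a variety of Bott--Samelson type, cf.\ \cite{Ma}. Detecting general subrepresentations by Chern classes goes back to Crawley-Boevey \cite{CB}.

In Sections \ref{sec:three} and \ref{sec:four} we find the exact range in which Richardson's theorem itself survives. Call $(Q,s)$ \emph{Richardson} if every $\dd$ of length $s$ has a Richardson orbit, and \emph{finite} if $P$ has finitely many orbits on $R$ for every such $\dd$.

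Let $\Gamma_s$ be the quiver with vertices $i_t$, for $i\in Q_0$ and $1\le t\le s$, and with an arrow $i_t\to j_{t-1}$ for each arrow $i\to j$ and each $t\ge2$. A \emph{zigzag} is a subquiver $\bullet\to\bullet\leftarrow\bullet\to\bullet$ on four vertices. We call a connected quiver \emph{admissible} if the following hold.
\begin{itemize}
\item It is of type $A$ or $D$ and contains at most one zigzag.
\item Its branch vertex, if there is one, is neither a source nor a sink.
\item If it has both a zigzag and a branch vertex, then it is of type $D_5$ or $D_6$ and the branch vertex is an inner vertex of the zigzag.
\end{itemize}
Finally put
\[
\EE=(\circlearrowright c\leftarrow b\to d),\qquad
\Pi_p=(g\leftarrow v_0\to v_1\to\dots\to v_p\leftarrow e),
\]
where $\EE$ has one loop, at $c$. The one-loop quiver counts as an oriented cycle.

\begin{theorem}\label{B}
Let $Q$ be connected and $s\ge2$. Then $(Q,s)$ is Richardson exactly in the following cases.
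\begin{center}
\begin{tabular}{ll}
$s=2$: & every component of $\Gamma_2$ is Dynkin;\\
$s=3$: & every component of $\Gamma_3$ is admissible, or $Q$ is $\EE$ or $\EE^{\op}$;\\
$s=4$: & $Q$ is an oriented cycle or a subquiver of some $\Pi_p$ with $p\ge3$;\\
$s=5$: & $Q$ is an oriented cycle or an equioriented $A_n$;\\
$s=6$: & $Q$ is the one-loop quiver or an equioriented $A_n$ with $n\le3$;\\
$s\ge7$: & $Q$ is the one-loop quiver, $A_1$ or $A_2$.
\end{tabular}
\end{center}
All these pairs are finite, except for the one-loop quiver with $s\ge6$ and for $\EE$ and $\EE^{\op}$ with $s=3$.
\end{theorem}

The case $s=2$ is implicit in \cite{ES}. If $kQ/J^s$ is representation-finite, the image of the collapsing map always has a dense orbit. For these algebras Theorem \ref{B} says exactly when the restriction on $\dd$ can be removed from the existence statement of \cite{ES}. We do not study birationality of the collapsing map for general $\dd$. Section \ref{sec:ex} contains two examples used in the classification.

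\section{Quiver-graded Richardson orbits}

We call $t$ the \emph{level} of $i_t$ and put $x(i_t)=\dim F^t_i/F^{t-1}_i$. The vector $x$ determines $\dd$, and we write it as a formal sum of vertices of $\Gamma_s$. For a point of $R$ and a graded subspace $U\subset V$, let $JU$ be the sum of the images of $U$ under the arrows.

Finite pairs are Richardson. Both properties pass to subquivers, to shorter flags and, by duality, to the opposite quiver.

\subsection{Two lemmas}
For $s\ge2$ put
\[
q(x)=\sum_i\Big(\sum_{t\le u}x(i_t)x(i_u)-x(i_1)x(i_s)\Big)-\sum_{i\to j}\sum_{t>u}x(i_t)x(j_u).
\]

\begin{lemma}\label{basic}
\textup{(1)} If $x\ne0$ and $q(x)\le0$, there is no Richardson orbit.

\textup{(2)} If $(Q,s)$ is Richardson, all components of $\Gamma_s$ are Dynkin. If all components of $\Gamma_2$ are Dynkin, then $(Q,2)$ is finite.
\end{lemma}

\begin{proof}
(1) The scalars and the subgroup $H=1+\bigoplus_i\Hom(V_i/F^{s-1}_i,F_i^1)$ act trivially on $R$, and $q(x)=\dim P/H-\dim R$.

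(2) Passing to the associated graded maps $R$ equivariantly onto the space of representations of $\Gamma_s$ of dimension $x$. For $s=2$ this is a bijection on orbits. Apply Gabriel's theorem.
\end{proof}

Let $Q^{[n]}$ have vertices $Q_0\times\mathbb Z/n$ and arrows $(i,r)\to(j,r+1)$ for $i\to j$ in $Q$. The next lemma is an instance of the tangent space argument of Richardson and Vinberg.

\begin{lemma}\label{cover}
If $(Q,s)$ is finite, so is $(Q^{[n]},s)$.
\end{lemma}

\begin{proof}
A flag for $Q^{[n]}$ is a flag for $Q$ with a compatible $\mathbb Z/n$-grading. This grades $R$ and $\mathfrak p=\operatorname{Lie}P$, and we must consider the degree zero subgroup $P_0$ acting on $R_1$. Stabilisers are unit groups of algebras, so orbit maps are separable. For $M\in R_1$ we get
\[
T_M(PM)\cap R_1=[\mathfrak p,M]\cap R_1=[\mathfrak p_0,M]=T_M(P_0M).
\]
Thus every $P_0$-orbit in $PM\cap R_1$ is open in it, and there are finitely many.
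\end{proof}

\subsection{Subspace configurations}
A representation of a poset is an order-preserving family of subspaces of a vector space. Write $(n_1,\dots,n_r)$ for a disjoint union of chains of these sizes, and $N$ for the poset $\bullet<\bullet>\bullet<\bullet$. By Kleiner's theorem \cite{Kl}, a finite poset has finitely many indecomposable representations if and only if it has no full subposet among the \emph{critical} posets
\[
(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4).
\]
In a critical poset, any two elements are incomparable with a common third one. Every element lies in a $3$-antichain, and every $3$-antichain meets another one. If a critical poset is partitioned into three chains, these are its components, except that for $(N,4)$ they are the $4$-chain and two $2$-chains.

To prove finiteness, it suffices to build every object from an object of bounded dimension in a problem of finite type, by a construction that respects isomorphisms. We use three standard constructions.
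\begin{itemize}
\item[(S1)] A representation of a type $A$ quiver with $n+1$ vertices, with a space $L$ at one end, induces a flag of $n$ subspaces in $L$ by iterated images and preimages. This flag determines it, up to summands vanishing at that end and isomorphisms which are the identity on $L$.
\item[(S2)] A linear map out of a flagged space is determined, up to automorphisms of that flag, by the images of the members of the flag. Dually, a map into a flagged space is determined by the preimages.
\item[(S3)] A sequence $V_0\to\dots\to V_p$ can be written as $V_i=S_i/R_i$, where $R_i\subset S_i$ are subspaces of one space $T$, both increasing with $i$, and the maps are induced by inclusion. This is clear for the indecomposable sequences. Subspaces of the $V_i$ become subspaces of $T$, and ``maps into'' becomes ``is contained in''.
\end{itemize}

\section{Richardson orbits from the nilpotent quiver algebra}\label{sec:crit}

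\subsection{A stability condition}
We recall some facts from \cite[Sections 3 and 4.2]{ES}. Each $M\in R$ gives a module $X_M$ over the nilpotent quiver algebra $\mathrm N_s(Q)$, with the space $F_i^t$ at the vertex $i_t$. Its submodules are the graded chains $0=K^0\subset K^1\subset\dots\subset K^s$ with $K^t\subset F^t$ and $JK^t\subset K^{t-1}$. Up to isomorphism, the $X_M$ are the $\Delta$-filtered modules of dimension vector $\dd$. Being $\Delta$-filtered is an open condition which passes to submodules and implies projective dimension at most one. A Richardson orbit exists if and only if some $X_M$ is rigid. The projective resolutions of the standard modules give
\begin{equation}\label{eq:euler}
\theta(\ee):=\langle\dd,\ee\rangle=\sum_{i,t}x(i_t)\Big(e_i^{(t)}-\sum_{i\to j}e_j^{(t-1)}\Big),\qquad \ee^{(0)}=0 .
\end{equation}
Thus $\theta(Y)=\dim\Hom(X_M,Y)-\dim\Ext^1(X_M,Y)$.

Let $\cT$ consist of the modules with $\theta>0$ on all non-zero quotients, and $\cF$ of those with $\theta\le0$ on all submodules. This is a torsion pair, see \cite[Section 2.2]{AI}. Membership of $\cT$ is an open condition, since quiver Grassmannians are projective. The following lemma can also be deduced from \cite[Theorem 3.1]{As}.

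\begin{lemma}\label{stab}
There is a Richardson orbit if and only if $X_M\in\cT$ for some $M\in R$.
\end{lemma}

\begin{proof}
Let $X=X_M$. If $X$ is rigid and $Y\neq0$ is a quotient of $X$, then $\Ext^1(X,Y)=0$, so $\theta(Y)>0$.

Conversely let $X\in\cT$, with projective resolution $0\to P_1\to P_0\to X\to0$. We use the following result of Fei \cite{Fe} and Asai--Iyama \cite[Theorem 1.5 of the arXiv version]{AI}. If $\theta=[P_0]-[P_1]$ is non-negative on all quotients of a module $Y$, then for some $\ell\ge1$ there is $f\colon P_1^\ell\to P_0^\ell$ with $\Hom(f,Y)$ surjective.

Take $Y=X$ and $f$ general. Then $f$ is injective and its cokernel $X'$ is $\Delta$-filtered and lies in $\cT$, because these are open conditions satisfied by the resolution of $X^\ell$. We have $\Ext^1(X',X)=0$, so $\Hom(X,\tau X')=0$ by the Auslander--Reiten formula. Hence $\tau X'\in\cF$. This gives $\Hom(X',\tau X')=0$, so $X'$ is rigid.

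By Bongartz's lemma, the classes of the distinct indecomposable summands of $X'$ extend to a $\mathbb Z$-basis of the Grothendieck group of projective modules. As $[X']=\ell[X]$, all multiplicities are divisible by $\ell$. So $X'\cong X_0^\ell$ with $X_0$ rigid, $\Delta$-filtered and of dimension vector $\dd$.
\end{proof}

\subsection{The numerical criterion}
An \emph{array} is a family $w^{t,u}\in\mathbb N_0^{Q_0}$, for $1\le t\le s$ and $t\le u\le s+1$, which is weakly increasing in $t$ and in $u$ and has $w^{t,s+1}=\dd^{(t)}$. Put $\ee(w)=(w^{1,1},\dots,w^{s,s})$.

Let $Y_w$ be the variety of families of graded subspaces $W^{t,u}\subset V$ of dimensions $w^{t,u}$, increasing in $t$ and $u$, with $W^{t,s+1}=F^t$. Set $W^{0,u}=0$. Order the pairs $(t,u)$ by decreasing $u$ and then by increasing $t$. Choosing each $W^{t,u}$ in turn between $W^{t-1,u}$ and $W^{t,u+1}$ shows that $Y_w$ is a tower of Grassmann bundles.

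For $1\le t\le u<s$ define a vector bundle on $Y_w$ by
\[
E_{t,u}=\bigoplus_{i\to j}\Hom\big(W_i^{t+1,u+1}/W_i^{t,u+1},\;W_j^{t,u^+}/W_j^{t,u}\big),
\]
where $u^+=u+1$ for $u<s-1$, and $(s-1)^+=s+1$. We call $w$ \emph{balanced} if $\sum\operatorname{rk}E_{t,u}=\dim Y_w$. In that case we put $\nu(w)=\int_{Y_w}\prod c_{\rm top}(E_{t,u})$.

To make this explicit, fix a graded basis of $V$ adapted to $F$, and a variable $z_v$ for each basis vector $v$. For subsets $A,A'$ of the basis, let $[A,A']_0$ be the product of $z_{v'}-z_v$ over all $v\in A$ and $v'\in A'$ at the same vertex. Let $[A,A']_1$ be the same product over all arrows $i\to j$ and all $v\in A\cap V_i$, $v'\in A'\cap V_j$. Bott's residue formula gives
\begin{equation}\label{eq:nu}
\nu(w)=\sum_S\frac{\prod_{1\le t\le u<s}\,[S^{t+1,u+1}\setminus S^{t,u+1},\,S^{t,u^+}\setminus S^{t,u}]_1}{\prod_{1\le t\le u\le s}\,[S^{t,u}\setminus S^{t-1,u},\,S^{t,u+1}\setminus S^{t,u}]_0},
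\end{equation}
where $S$ runs over the families of subsets of the basis which span a point of $Y_w$.

\begin{proof}[Proof of Theorem \ref{A}]
For $M\in R$ let $Z_w(M)\subset Y_w$ be defined by the conditions
\[
JW^{t+1,u+1}\subset W^{t,u},\qquad 1\le t\le u<s .
\]
Impose them in the order above. When we reach $(t,u)$, we already know that $JW^{t+1,u+1}\subset W^{t,u^+}$ and $JW^{t,u+1}\subset W^{t-1,u}\subset W^{t,u}$. So the new condition is the vanishing of a section of $E_{t,u}$ on the previous zero scheme. For balanced $w$, localised top Chern classes \cite[Section 14.1]{Fu} therefore represent $\nu(w)$ by a zero-cycle on $Z_w(M)$. For $W\in Z_w(M)$, the chain $(W^{t,t})_t$ is a submodule of $X_M$ of dimension vector $\ee(w)$.

Suppose that $\nu(w)\ne0$ for some $w$ as in the theorem. Then $Z_w(M)\ne\emptyset$ for all $M$. So every $X_M$ has a non-zero quotient with $\theta\le0$, and there is no Richardson orbit by Lemma \ref{stab}.

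Conversely, suppose that there is no Richardson orbit. Let $K=K(M)$ be the torsion submodule of $X_M$. Then $K\ne X_M$ by Lemma \ref{stab}, and $\theta(X_M/K)\le0$. For any submodule $K'$ we have $\theta(K')\le\theta(K\cap K')\le\theta(K)$, and the second inequality is strict unless $K\subset K'$. So $K$ is the only submodule with its dimension vector.

Put $K^{s+1}=V$. There is an array $w$ such that $w^{t,u}=\underline{\dim}\,(F^t\cap K^u)$ for all $M$ in a dense subset $D\subset R$. It satisfies $\ee(w)\neq\dd$ and $\theta(\dd-\ee(w))\le0$.

We show that $w$ is balanced. The chains $K$ with these intersection dimensions form one $P$-orbit $O$. Choose a graded basis adapted to both $F$ and $K$. Let $t(v)$ and $u(v)$ be minimal with $v\in F^{t(v)}$ and $v\in K^{u(v)}$. Both $\dim O$ and $\dim Y_w$ count the pairs $(v,v')$ at the same vertex with $t(v')\le t(v)$ and $u(v)<u(v')$. The chain $K$ is a submodule if and only if the matrix entries from $v$ to $v'$ vanish whenever
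\[
t(v')<t(v)\quad\text{and}\quad u(v)\le\min(u(v'),s).
\]
The number of these entries is $\sum\operatorname{rk}E_{t,u}$. Hence the pairs $(K,M)\in O\times R$ with $K$ a submodule of $X_M$ form an irreducible variety of dimension $\dim Y_w+\dim R-\sum\operatorname{rk}E_{t,u}$. Its projection to $R$ has one-point fibres over $D$, so $w$ is balanced.

Let $M\in D$ and $W\in Z_w(M)$. By uniqueness $W^{u,u}=K^u$. Then $W^{t,u}\subset F^t\cap K^u$, with equality by dimension. Conversely these intersections do give a point of $Z_w(M)$. So $Z_w(M)$ is supported at one point, where it is cut out by $\dim Y_w$ equations on a smooth variety. These form a regular sequence, and $\nu(w)$ is the length of $Z_w(M)$. In particular $\nu(w)\neq0$.
\end{proof}

\begin{cor}
The existence of a Richardson orbit for $(Q,\dd)$ does not depend on $k$. If $\dd$ comes from a radical or socle series, Theorem \ref{A} also decides whether the image of the collapsing map has a dense orbit.
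\end{cor}

\begin{proof}
The data in Theorem \ref{A} do not involve $k$. A Richardson orbit always gives a dense orbit in the image, and for such $\dd$ the converse is the main theorem of \cite{ES}.
\end{proof}

\section{The case $s=3$}\label{sec:three}

A \emph{piece} is a component of $\Gamma_2$ with at least one arrow. The arrows of $\Gamma_3$ form an \emph{upper} copy of each piece, on levels $3$ and $2$, and a \emph{lower} copy, on levels $2$ and $1$.

\subsection{Splitting vertices}
To \emph{split} a vertex $i_2$ of a subquiver $C\subset\Gamma_3$ is to replace it by an arrow $i'\to i''$, where $i'$ receives its incoming arrows and $i''$ emits its outgoing ones.

\begin{lemma}\label{split}
Let $\Sigma^-$ and $\Sigma^+$ be disjoint sets of level $2$ vertices of $C$, with $i_1\notin C$ for $i_2\in\Sigma^-$, and $i_3\notin C$ for $i_2\in\Sigma^+$. Suppose that splitting them gives an extended Dynkin quiver $\hat C$ whose null root $\delta$ satisfies $\delta_{i'}\ge\delta_{i''}$ on $\Sigma^-$ and $\delta_{i'}\le\delta_{i''}$ on $\Sigma^+$. Then $(Q,3)$ is not Richardson.
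\end{lemma}

\begin{proof}
Put $x=\delta$ on the unsplit vertices of $C$, and $x(i_2)=\min(\delta_{i'},\delta_{i''})$ on the split ones. Put
\[
x(i_1)=\delta_{i'}-\delta_{i''}+\sum_{j\to i}x(j_2)\ \ (i_2\in\Sigma^-),\qquad
x(i_3)=\delta_{i''}-\delta_{i'}+\sum_{i\to j}x(j_2)\ \ (i_2\in\Sigma^+),
\]
and $x=0$ elsewhere. Write $L_i=F_i^2/F_i^1$. A point $M\in R$ gives a representation $\Phi(M)$ of $\hat C$. It has $F^t_i/F^{t-1}_i$ at an unsplit vertex $i_t$, and at a split vertex it has
\[
F^2_i/(JF^2)_i\to L_i\ \ (i_2\in\Sigma^-),\qquad L_i\to\{v\in V_i\mid Jv\subset F^1\}/F^1_i\ \ (i_2\in\Sigma^+).
\]
Consider the open set where $\bigoplus_{j\to i}L_j\to F_i^1$ is injective on $\Sigma^-$ and $V_i/F_i^2\to\bigoplus_{i\to j}L_j$ is surjective on $\Sigma^+$. There $\Phi$ is an algebraic family of representations of dimension $\delta$.

Every $Y$ of dimension $\delta$ whose maps $Y_{i'}\to Y_{i''}$ have maximal rank occurs in this family. Indeed, take $F_i^2=Y_{i'}\oplus\bigoplus_{j\to i}L_j$ on $\Sigma^-$ and $V_i/F_i^1=Y_{i''}\oplus\bigoplus_{i\to j}L_j$ on $\Sigma^+$, and split the flags. Let the arrows act by the maps of $Y$, together with the identity maps into or out of the additional copies of $L_j$. The hypotheses $i_1\notin C$ and $i_3\notin C$ ensure that these prescriptions do not interfere.

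If $R$ had a dense orbit, all these $Y$ would be degenerations of one representation. This is impossible for a null root.
\end{proof}

In each application below, the inequalities for $\delta$ hold because a null root decreases towards the leaves.

\subsection{Necessity}\label{ss:nec}
Let $(Q,3)$ be Richardson, with $Q$ connected and different from $\EE$ and $\EE^{\op}$. The components of $\Gamma_3$ are Dynkin by Lemma \ref{basic}.

If three arrows of $Q$ end at $j$, splitting $j_2$ in their upper copy gives $\widetilde D_4$. This and its dual show that the pieces are paths. A path with four arrows is, up to duality, $a_3\to c_2\leftarrow b_3\to d_2\leftarrow e_3$, and splitting $c_2$ and $d_2$ gives $\widetilde D_6$. So pieces have at most three arrows. The zigzags of $\Gamma_3$ are the copies of the pieces with three arrows. Branch vertices have level $2$ and are neither sources nor sinks.

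Let $C$ be a component of $\Gamma_3$. If $C$ has no zigzag, a branch vertex is adjacent to two leaves, so $C$ is admissible. Otherwise there are two cases. In each we may assume by duality that the zigzag under consideration is an upper one,
\[
a_3\to c_2\leftarrow b_3\to d_2 .
\]
Here $a_3$ is a leaf and $b_3$ has degree two.

\emph{Case 1: some zigzag of $C$ has an inner branch vertex.} This vertex is $c_2$, and there is an arrow $c_2\to e_1$. We have $b\ne c$, as $c_2$ has degree three, and $b\ne d$, as $d_2$ is not a second branch vertex. Also $a\ne d$, since otherwise $q(b_3+a_2+c_1)\le0$.

Suppose $a=c$. Then one arm at $c_2$ is $c_1,b_2,d_1$ and another begins with $b_3,d_2$. As $C$ is Dynkin, $b$ is a source and $d$ is a sink of $Q$. So $Q=\EE$, which was excluded.

Thus $a,b,c,d$ are distinct, and neither $c_1$ nor $d_1$ is adjacent to $c_2$ or $d_2$. If $e_1$ has a second neighbour $f_2$, take the zigzag together with $c_2\to e_1\leftarrow f_2$. Splitting $c_2$ and $d_2$ gives $\widetilde E_7$. If $C$ contains a path $d_2\to h_1\leftarrow f_2$, take the zigzag together with this path and $c_2\to e_1$. Splitting $c_2$ and $d_2$ gives $\widetilde E_8$. So neither occurs, and $C$ is admissible of type $D_5$ or $D_6$.

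\emph{Case 2: no zigzag of $C$ has an inner branch vertex.} Each zigzag is then a terminal segment of $C$. Suppose first that there is only one, so that $c_1\notin C$. If $C$ has a branch vertex, take the path from $a_3$ to it, together with its two other neighbours, and split $c_2$. This gives type $\widetilde D$. Hence $C$ is of type $A$ and admissible.

If there are two zigzags, then $C$ is a path, since a Dynkin diagram cannot have two arms of length at least three. If they are copies of different pieces, we may split the inner level $2$ vertex of each, and again obtain type $\widetilde D$. If they are copies of the same piece, then $C$ is
\[
a_3,\ c_2,\ b_3,\ d_2,\ \dots,\ a_2,\ c_1,\ b_2,\ d_1,
\]
possibly with $d_2=a_2$. Let $x$ be the sum of the $m$ vertices from $b_3$ to $c_1$. If $i_2$ is among them, it has one incoming and one outgoing arrow, because pieces have at most three arrows. Then $i_1$ and $i_3$ are leaves and do not occur in $x$. So the first sum in $q(x)$ equals $m$. The second is at least $m$, from the $m-1$ arrows of the segment and the pair $(b_3,c_1)$. This contradicts Lemma \ref{basic}.

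\subsection{Sufficiency}\label{ss:suff}
Suppose that all components of $\Gamma_3$ are admissible. Then the pieces are paths with at most three arrows. We show that $(Q,3)$ is finite.

A point of $R$ gives a representation $M$ of each piece, with a subrepresentation $U$ and quotient $W=M/U$. At a source $a$ of the piece we take $U_a=F^2_a/F^1_a\subset M_a=V_a/F^1_a$. At a sink $c$ we take $U_c=F_c^1\subset M_c=F_c^2$. Call $U_a$ and $W_c$ the \emph{ports}. Each port is identified with the corresponding space $L_i=F^2_i/F^1_i$. Automorphisms of the flags in $F_i^2$ and $V_i/F_i^1$ which agree on $L_i$ lift to $V_i$. So the orbits are the isomorphism classes of families of such pairs $U\subset M$, glued along the $L_i$.

\emph{Small pieces.} For a piece $a\to c$, choose adapted bases. The pair becomes the direct sum of a representation $U_a\to U_c$, a representation $W_a\to W_c$, and copies of one object with zero ports.

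For a piece $a\to c\leftarrow b$, decompose the $D_4$-representation $(M_a,M_b,U_c\to M_c)$. In an indecomposable summand with $U_c\ne M_c$, the preimages of $U_c$ in $M_a$ and $M_b$ vanish. So $U_a$ and $U_b$ lie in the sum of the summands with $U_c=M_c$. The pair is therefore the direct sum of representations of
\[
U_a\to M_a\to M_c\leftarrow M_b\leftarrow U_b\qquad\text{and of}\qquad (M_a,M_b)\to M_c\to W_c ,
\]
of types $A_5$ and $D_4$. The first has zero sink port and the second has zero source ports. We substitute these quivers for the lower and the upper copy of the piece in $\Gamma_3$. Pieces with one source and two sinks are treated dually.

A $D_4$ is substituted only at a branch vertex or for a whole component. So a component of $\Gamma_3$ without a zigzag becomes a quiver of type $A$ or $D$, and contributes finitely many possibilities. In a component with a zigzag we obtain arms of type $A$ attached to ports of that zigzag.

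No component contains two zigzags. By (S1), what remains is one independent problem for each piece
\[
M_a\xrightarrow{\,h\,}M_c\xleftarrow{\,f\,}M_b\xrightarrow{\,g\,}M_d ,
\]
with flags of $\alpha,\beta,\gamma,\delta$ subspaces in the ports $U_a,U_b,W_c,W_d$. Admissibility gives
\begin{equation}\label{eq:ports}
(\beta=0\ \text{ or }\ \alpha,\beta\le1)\qquad\text{and}\qquad(\gamma=0\ \text{ or }\ \gamma,\delta\le1).
\end{equation}

\begin{lemma}\label{poset}
Consider the poset formed by three chains
\[
A_1<\dots<A_m,\qquad B_1<\dots<B_n<C_1<\dots<C_{n'},\qquad K_1<\dots<K_{m'},
\]
with $A_{m-1}<C_1$ if $m\ge2$, and $B_n<K_2$ if $m'\ge2$. If $(1,m,n)$ and $(1,m',n')$ are of finite type, so is this poset.
\end{lemma}

\begin{proof}
Among the $K_i$, only $K_1$ is incomparable with a $B_j$. Among the $A_i$, only $A_m$ is incomparable with a $C_j$. So a subposet consisting of three mutually incomparable chains embeds in $(1,m,n)$ or $(1,m',n')$, or has two one-element components. It is not critical.

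In a subposet $(N,4)$, the $4$-chain cannot lie in the middle chain, by the first two sentences. If it consists of $A_i$, then no $C_j$ occurs. Every $3$-antichain then contains $K_1$, whereas two of the $K_i$ must lie in $3$-antichains. The remaining case is symmetric.
\end{proof}

Use (S2) to replace $M_a$ by images in $M_c$, and $M_d$ by preimages in $M_b$. Then apply (S3) to $f$. We obtain a representation of the poset of Lemma \ref{poset}, as follows.
\begin{itemize}
\item The $A_i$ are $\ker f$ and the $\alpha+2$ subspaces coming from $M_a$, ending with $hU_a\subset hM_a$.
\item The $B_j$ are the flag in $U_b$, followed by $U_b$.
\item The $C_j$ are $U_c$, followed by the flag in $W_c$.
\item The $K_i$ are $\ker g$, $g^{-1}U_d$, the $\delta$ further preimages, and $M_b$.
\end{itemize}
Thus $(m,n)=(\alpha+3,\beta+1)$ and $(m',n')=(\delta+3,\gamma+1)$. By \eqref{eq:ports} and Kleiner's theorem, the hypothesis of the lemma holds. Hence $(Q,3)$ is finite.

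\subsection{The exceptional quiver}
The quiver $\EE^{[2]}$ is connected, has six vertices, and its $\Gamma_3$ has a component of type $E_7$. By Section \ref{ss:nec} and Lemma \ref{cover}, $(\EE,3)$ is not finite. We show that it is Richardson.

There is a single piece, a zigzag as above, and the only gluing is $U_a=L=W_c$. By (S2) we replace $M_d$ by $K_1=\ker g\subset K_2=g^{-1}U_d$, where $U_b\subset K_2$.

\emph{Step 1: before gluing, the object is $X'\oplus X''$ with $W_c=0$ on $X'$ and $U_a=0$ on $X''$.} Forget $U_a$ and $U_b$. What is left is a representation of the $D_6$ quiver with centre $M_c$ and arms $M_a$, $U_c$ and $K_1\to K_2\to M_b$.

Indecomposable summands with $U_c=M_c$ have all dimensions at most one. Any other summand is a configuration of subspaces of $M_c$. Either $M_c$ is a line and $U_c=0$, or $M_c$ is a plane in which $M_a$, $U_c$ and some member of the long arm are three distinct lines. On these other summands $h^{-1}U_c=0$. Moreover $\Psi=K_2\cap f^{-1}U_c$ vanishes on all of them except one, the plane $Y$ with $K_2=M_c$.

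Let $Y_0$ be the indecomposable with $K_2=M_b=M_c=U_c=k$ and $K_1=M_a=0$. It maps to $Y$, bijectively on $\Psi$. In turn $Y$ maps, bijectively on $\Psi$, to every other indecomposable with $U_c=M_c$ and $\Psi\ne0$. For this, project along $M_a$ if the target has $K_1\ne0$, and along $K_1$ otherwise.

So automorphisms induce all block unitriangular maps of $\Psi$ for three blocks: the copies of $Y_0$, the copies of $Y$, and the rest. We may therefore choose the decomposition so that $U_b\subset\Psi$ is the sum of its intersections with these blocks. Let $X'$ collect the summands with $U_c=M_c$, and $X''$ the others. Then $U_a\subset h^{-1}U_c$ lies in $X'$, and $X''$ is a configuration of subspaces of its space $M_c$.

\emph{Step 2.} On a dense open $P$-stable subset of $R$, each of the following maps is injective or surjective:
\begin{align*}
\phi_0&\colon W_b\to W_c\oplus M_d/gU_b, & \phi_1&\colon U_a\to U_c,\\
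\phi_2&\colon U_b\to U_d, & \phi_3&\colon W_b\to M_c/(hU_a+fU_b).
\end{align*}
We show that this subset has finitely many orbits.

Suppose that $\phi_0$ is surjective. Then $fK_1+U_c=M_c$, which leaves six possible indecomposable summands of $X''$. In order, they are:
\begin{itemize}
\item the line with $K_1=M_c$ and $M_a=0$;
\item the planes with distinct lines $M_a,U_c,K_1$, where $(U_b,K_2,M_b)$ has dimensions $(0,1,1)$, $(0,1,2)$, $(0,2,2)$ or $(1,2,2)$;
\item the line with $K_1=M_a=M_c$.
\end{itemize}
Each maps to the next, bijectively on the line $W_c$. So the image of $\operatorname{Aut}X''$ in $\mathrm{GL}(L)$ contains a Borel subgroup. It remains to classify $X'$ with a complete flag in $U_a$. This problem is finite by Section \ref{ss:suff}, with $\beta=\gamma=\delta=0$.

Suppose that $\phi_0$ is injective. Then $K_1\subset U_b$ on $X'$, so $X'$ is a representation of
\[
L\to M_a\to M_c\leftarrow M_b\leftarrow K_2\leftarrow U_b\leftarrow K_1 .
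\]
By (S1) we replace it by the preimages $L_1\subset\dots\subset L_5$ in $L$ of its subspaces $0$, $fK_1$, $fU_b$, $fK_2$, $fM_b$. Pull these back to the space $M_c$ of $X''$. We get a representation of the poset of Lemma \ref{poset} with $m=n=1$ and chains
\[
M_a,\qquad U_b\subset U_c\subset L_1\subset\dots\subset L_5,\qquad K_1\subset K_2\subset M_b .
\]
Some of these subspaces are redundant.
\begin{itemize}
\item If $\phi_1$ is injective then $U_c=L_1$, and if it is surjective then $U_c=0$.
\item If $\phi_2$ is injective then $L_1=L_2$, and if it is surjective then $K_2=K_1+U_b$.
\item If $\phi_3$ is injective then $L_3=L_4=L_5$, and if it is surjective then $M_b=M_c$.
\end{itemize}
After omitting them, $(m',n')$ is $(3,2)$, $(2,3)$, $(2,4)$ or $(1,5)$. In each case $(1,m',n')$ is of finite type, and Lemma \ref{poset} applies. This proves Theorem \ref{B} for $s=3$.

\section{The case $s\ge4$}\label{sec:four}

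\subsection{Necessity}
Each vector in the following table has $q(x)=0$. The vertices are distinct unless stated otherwise.
\[
\begin{array}{c|c|l|l}
&s&\text{quiver}&x\\\hline
1&4&a\to c\leftarrow b,\ \ c\to d\ \ (\text{allow }d=a)&a_4+b_4+c_3+c_2+d_1\\
2&4&a\to c\leftarrow b\to d&a_4+b_4+b_3+c_2+c_1+d_1\\
3&4&a\to b\to c\leftarrow d\leftarrow e&a_4+b_3+b_2+2c_1+d_2+d_3+e_4\\
4&4&a\leftarrow b\to c\to d\leftarrow e&a_1+a_2+b_3+2b_4+2c_2+c_3+3d_1+e_3+e_4\\
5&5&a\to c\leftarrow b&a_5+a_4+c_3+c_2+c_1+b_4+b_5\\
6&6&a\to b\to c\to d\ \ (\text{allow }d=a)&a_6+b_5+b_4+c_3+c_2+d_1\\
7&7&a\to b\to c&a_7+a_6+b_5+b_4+b_3+c_2+c_1
\end{array}
\]
We use these rows and their duals, together with Lemma \ref{basic}.

Let $(Q,4)$ be Richardson, with $Q$ connected and not the one-loop quiver. There are no parallel arrows, by Lemma \ref{basic}, and no loops, by Section \ref{ss:loop}. No three arrows share a source or a target, by Section \ref{ss:nec}. With row 1, this shows that $Q$ is a path or a cycle.

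A non-oriented cycle with at most four vertices is impossible. Indeed, we can give each vertex one level in $\{1,\dots,4\}$, decreasing along all arrows, and then $q=0$. In the remaining cases, divide $Q$ into maximal equioriented runs. By row 2, a run with a neighbouring run at both ends has length at least two. By row 3, two adjacent runs cannot both have length at least two. So a cycle is oriented. A path has run lengths $(p)$, $(1,p)$ or $(1,p,1)$, and $p\ge3$ in the last case by row 4. These paths are the connected subquivers of the $\Pi_p$ with $p\ge3$.

For $s=5$, row 5 leaves only equioriented paths and oriented cycles. For $s=6$, row 6 and Section \ref{ss:two} exclude $A_4$ and all cycles of length at least two. For $s\ge7$, row 7 excludes $A_3$.

\subsection{Sufficiency}
The one-loop quiver is Richardson for all $s$ \cite{Ri,BHRR}. By Hille and R\"ohrle \cite{HR}, it is finite if and only if $s\le5$. Lemma \ref{cover} now shows that oriented cycles, and hence equioriented paths, are finite for $s\le5$. For $A_2$, (S2) leaves two flags in one space, so $A_2$ is finite for all $s$.

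For $a\to b\to c$ and $s=6$, apply (S2) at both ends. We get the subspaces
\[
\operatorname{im}F_a^{t+1}\subset F_b^t\subset(\text{preimage of }F_c^{t-1}),\qquad1\le t\le5,
\]
of $V_b$. This is a representation of a grid with three rows and five columns. Mutually incomparable chains in different rows occupy disjoint sets of columns, so they have at most five elements in total. Beside a $4$-chain in one row only one column is left, which contains no $N$. So there is no critical subposet.

It remains to treat $\Pi_p$ for $p\ge3$ and $s=4$. Apply (S2) at $g$ and $e$, and (S3) to the path. Let $(i,t)$ stand for $F^t_{v_i}$, where $0\le i\le p$ and $0\le t\le4$. Then $(i,t)\le(j,u)$ when $i\le j$ and $i+t\le j+u$. The two leaves contribute chains
\[
K_1<K_2<K_3<(0,4),\qquad (p,0)<E_1<E_2<E_3,
\]
with $(0,t)<K_t$ and $E_t<(p,t)$. The resulting poset is self-dual.

As $p\ge3$, every pair $(i,t)$ is $\ge(0,4)$ or $\le(p,0)$. So every element is comparable with all $K_t$ or with all $E_t$. A critical subposet therefore avoids one of these two chains, say the $E_t$.

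Delete the $E_t$ and put $K_4=(0,4)$. An element $(i,t)$ incomparable with some $K_j$ has $i+t\le3$. It follows that there is no $4$-antichain, and that the $3$-antichains are of two kinds. The first kind consists of the sets $\{(i,4),(i+1,2),(i+2,0)\}$ with $i\ge1$, each disjoint from all other $3$-antichains. The second kind takes one element from each of the chains
\[
K\colon K_1<\dots<K_4,\qquad G\colon (0,2)<(0,3)<(1,2),\qquad H\colon (1,0)<(1,1)<(2,0).
\]
So a critical subposet lies in $K\cup G\cup H$, and it is not $(1,2,5)$.

The element $(0,3)$ is incomparable with all of $H$. The only other incomparable pairs in $G\cup H$ are $\{(0,2),(1,0)\}$ and $\{(1,2),(2,0)\}$. This excludes $(2,2,2)$. A subposet $(1,3,3)$ would consist of $(0,3)$, $H$ and three of the $K_j$, but $(0,3)<K_3$. In $(N,4)$ the $4$-chain would be $K$, but only one element of $G$ is incomparable with $K_4$. So $(\Pi_p,4)$ is finite. Together with the two examples below, this completes the proof of Theorem \ref{B}.\qed

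\section{Examples}\label{sec:ex}

In both examples a general point of $R$ determines four distinct lines in a plane, equivariantly for $P$. Their cross-ratio is a non-constant rational invariant, so there is no Richardson orbit.

\subsection{A loop and an arrow}\label{ss:loop}
Let $Q$ consist of a loop $n$ at $c$ and an arrow $f\colon b\to c$. Take $s=4$ and
\[
x=2c_1+c_2+2c_3+c_4+b_3+b_4 .
\]
For a general point, $F_c^2/nF_c^2$ is a plane, and $n$ maps $F_c^3/F_c^2$ isomorphically onto it. The images of $F_c^1$, $n^2V_c$, $nfV_b$ and $fF_b^3$ are four distinct lines in this plane. The last can be moved freely while the others stay fixed.

\subsection{The cycle of length two}\label{ss:two}
Let $Q=(a\rightleftarrows b)$, $s=6$ and
\[
x=a_6+b_5+b_4+a_3+a_2+b_1 .
\]
Let $n$ be the sum of the two arrows, viewed as an endomorphism of the six-dimensional space $V$. Then $nF^5\subset F^3$ and $nF^3\subset F^1$. In the plane $F^5/F^3$ consider $F^4/F^3$, the kernel of $n\colon F^5/F^3\to F^3/F^2$, the kernel of $n^2\colon F^5/F^3\to F^1$, and the image of $nV$. For a general point these are four distinct lines, and again the last can be moved freely.

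\end{document}
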